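\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=\smallskipamount}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\cq}{\coloneqq}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}

\title{A Variational Proof of the Cheeger Inequality\\
for the Fastest Mixing Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
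Olesker-Taylor and Zanetti proved that the largest spectral gap $\gamma^\star$ of a
symmetric Markov chain on a graph $G=(V,E)$ is governed by the vertex conductance
$\Psi^\star$ of $G$:
$(\Psi^\star)^2/\log|V|\lesssim\gamma^\star\lesssim\Psi^\star$.
Earlier proofs of the lower bound pass to a dual semidefinite program, reduce the
dimension of its solution at random and round the outcome to a cut.

We give a short proof which uses neither duality nor dimension reduction. We minimise
one explicit function of two real variables per vertex. At the minimum, the first
derivative shows that certain edge weights define a Markov chain, and the second
derivative shows that this chain has a large spectral gap. Vertex conductance is needed
only to ensure that the minimum exists.

The same argument gives the known sharp form of the inequality, with the maximum degree
in place of $|V|$ and with an arbitrary equilibrium distribution.
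\end{abstract}

\begin{quote}\small
\textit{Keywords:} fastest mixing Markov chain, vertex conductance, Cheeger inequality,
second variation

\textit{MSC 2020 subject classifications:} 05C81; 05C50, 60J10
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Set-Up and Motivation}

Suppose that we wish to sample a uniform vertex of a network by running a Markov chain
which can move only along its edges. We are free to choose the transition probabilities,
and a good choice can be far faster than the simple random walk. Boyd, Diaconis and
Xiao~\cite{BDX04} asked for the best choice, with speed measured by the spectral gap.
This is the \emph{Fastest Mixing Markov Chain} problem.

Throughout, $G=(V,E)$ is a finite, simple, connected graph with $n\ge2$ vertices and
maximum degree $d$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ suppress universal
constants.

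\begin{introdefn}[Optimal Spectral Gap]
Let $\cM(G)$ be the set of symmetric stochastic matrices $P$ indexed by $V$ such that
$P(u,u)\ge\frac12$ for all $u$ and $P(u,v)=0$ for all distinct, non-adjacent $u,v$.
These are the lazy chains on $G$ which are reversible with respect to the uniform
distribution. The \emph{spectral gap} $\gamma_P$ is the second smallest eigenvalue of
$I-P$, counted with multiplicity. The \emph{optimal spectral gap} is
\[
\gamma^\star(G)\cq\max\{\gamma_P\mid P\in\cM(G)\}.
\]
\end{introdefn}

No choice of probabilities helps if a large set can be left only through a few vertices.
The following quantity measures this obstruction.

\begin{introdefn}[Vertex Conductance]
For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ with a neighbour
in $S$. The \emph{vertex conductance} of $G$ is
\[
\Psi^\star(G)\cq\min\bigl\{|\partial S|/|S|\bigm| S\subseteq V,\ 0<|S|\le n/2\bigr\}.
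\]
\end{introdefn}

The main theorem of Olesker-Taylor and Zanetti~\cite{OZ21} says that there is
essentially no other obstruction. The aim of this article is to prove that theorem as
simply as possible.

\subsection{Main Results}

\begin{introthm}[Cheeger Inequality for Vertex Conductance]\label{thm:main}
The optimal spectral gap satisfies
\[
\frac{\Psi^\star(G)^2}{3072\log_2(4d)}\le\gamma^\star(G)\le\Psi^\star(G).
\]
In particular, $\Psi^\star(G)^2/\log n\lesssim\gamma^\star(G)\lesssim\Psi^\star(G)$.
\end{introthm}

The last assertion is the theorem of~\cite{OZ21}. The version with $\log d$ is due to
Kwok, Lau and Tung~\cite{KLT25} and, independently, to Jain, Pham and
Vuong~\cite{JPV22}. Our contribution is the proof, given in \S\ref{sec:proof}. We have
not tried to optimise the constant.

The mixing time $\tau_P$ of any $P\in\cM(G)$ satisfies
$\gamma_P^{-1}\lesssim\tau_P\lesssim\gamma_P^{-1}\log n$; see
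\cite[Theorems~12.4 and~12.5]{LPW17}. Hence Theorem~\ref{thm:main} places the fastest
mixing time between orders $\Psi^\star(G)^{-1}$ and $\Psi^\star(G)^{-2}(\log n)^2$, as
in~\cite{OZ21}.

\smallskip

The difficulty in the lower bound is that a \emph{single} chain must have large
Dirichlet form on \emph{every} test function. We obtain this from the fact that a
function curves upwards in every direction at a minimum. We write down a potential
$J(f,g)$, where $f,g:V\to\R$, whose Hessian in $f$ is a weighted Laplacian minus a
multiple of the identity. At a minimiser this Hessian is positive semidefinite on
mean-zero functions, and that is a lower bound on a spectral gap. The variables $g$ keep
the total weight at each vertex bounded. The logarithm is the cost of differentiating a
power of order $\log d$.

The method is not tied to the uniform distribution. Let $\pi$ be a positive probability
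distribution on $V$. Let $\gamma^\star_\pi(G)$ be the largest spectral gap of a lazy
chain on $G$ which is reversible with respect to $\pi$. Following~\cite{KLT25}, set
\[
\Psi^\star_\pi(G)\cq
\min\Bigl\{1,\ \min_{S\,:\,0<\pi(S)\le1/2}\pi(\partial S)/\pi(S)\Bigr\}.
\]
In \S\ref{sec:general} we recover the following theorem of~\cite{KLT25} by inserting
weights into the same proof.

\begin{introthm}[General Equilibrium Distributions]\label{thm:general}
For every positive probability distribution $\pi$ on $V$,
\[
\frac{\Psi^\star_\pi(G)^2}{3072\log_2(4d)}\le\gamma^\star_\pi(G)\le\Psi^\star_\pi(G).
\]
\end{introthm}

\subsection{Examples Showing Sharpness}

\paragraph{Star.}
Here $\Psi^\star=1/\lfloor n/2\rfloor$. Giving each edge probability $1/(2(n-1))$ yields
a gap of order $1/n$. So the upper bound in Theorem~\ref{thm:main} is attained up to a
constant.

\paragraph{Cycle.}
Here $\Psi^\star\asymp1/n$. Testing a cosine against any $P\in\cM(G)$ gives
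$\gamma_P\lesssim1/n^2$. So the square in the lower bound is needed.

\paragraph{Large Degrees.}
Graphs with $\gamma^\star\asymp(\Psi^\star)^2/\log d$ are constructed in~\cite{KLT25}.
So the dependence on $d$ cannot be improved either.

\subsection{Review of Previous Work}

\subsubsection*{Earlier Proofs}

\paragraph{Roch~\cite{Roc05}.}
Roch proved that $\gamma^\star\lesssim\Psi^\star$. Using semidefinite duality, he also
expressed $\gamma^\star$ as a minimum over embeddings $F:V\to\R^n$ and vertex weights
$g$ satisfying $\|F(u)-F(v)\|^2\le g(u)+g(v)$ on each edge. Every earlier proof of the
lower bound that we know starts from this formula. We borrow the shape of the
constraint, for real-valued functions only, but not the formula.

\paragraph{Olesker-Taylor and Zanetti~\cite{OZ21}.}
The original proof reduces Roch's embedding to one dimension with the
Johnson--Lindenstrauss lemma. It then rounds the result to a set of small
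\emph{matching conductance}, using linear programming duality and greedy matchings, and
finally compares matching conductance with vertex conductance.

\paragraph{Kwok, Lau and Tung~\cite{KLT25}; Jain, Pham and Vuong~\cite{JPV22}.}
The proof in~\cite{KLT25} is the simplest earlier one known to us. It replaces Roch's
program by one involving an orientation of the edges, applies the Gaussian projection
of~\cite{LRV13}, and rounds by thresholds in the manner of~\cite{BHT00}. The proof
in~\cite{JPV22} keeps the rounding of~\cite{OZ21} and adds a dimension reduction theorem
for matchings.

\paragraph{Spalding-Jamieson~\cite{Spa25,Spa26}.}
These articles refine the dimension reduction further. The first replaces $\log d$ by
the square of a padding parameter of $G$ when that is smaller. The second replaces
$\log n$ by $\log n/\log\log n$. We do not recover these refinements.

\subsubsection*{Sources of the Ideas Used Here}

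\paragraph{Level Sets.}
Of the three earlier steps (duality, dimension reduction and rounding), only the last
has a counterpart here, namely Lemma~\ref{lem:var}. Up to the constant, its statement is
the one-dimensional inequality of~\cite{OZ21}. We prove it directly from one inclusion
of level sets and the triangle inequality. Level-set arguments for vertex isoperimetry
appear in~\cite{BHT00}, and thickening each vertex to an interval is a device from the
rounding of vertex separators~\cite{FHL08}.

\paragraph{Second Variations.}
Extracting a semidefinite certificate from second-order optimality conditions is
familiar from low-rank approaches to semidefinite programming~\cite{BVB16,Mon16}. The
link between the second variation of a graph $p$-energy and a reweighted linear
Laplacian is known in nonlinear spectral graph theory; see~\cite{DTZ25}. Replacing a
maximum by a sum of logarithmically large powers is folklore. To our knowledge, the
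potential below and its use to construct a fast chain are new.

\section{From Vertex Conductance to a Fast Chain}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. In \S\ref{sec:prelim} we fix notation and
outline the argument. In \S\ref{sec:var} we prove the one estimate that uses vertex
conductance. In \S\ref{sec:construct} we construct the chain and conclude.

\subsection{Preliminaries and Outline}\label{sec:prelim}

Abbreviate $\Psi\cq\Psi^\star(G)$. Then $0<\Psi\le2$, since $G$ is connected and a set
of size $\lfloor n/2\rfloor$ has at most $\lceil n/2\rceil$ boundary vertices. For
$f:V\to\R$, write
\[
f(V)\cq\sum_{u\in V}f(u),\qquad
\|f\|^2\cq\sum_{u\in V}f(u)^2\qquad\text{and}\qquad
f_+\cq\max\{f,0\}.
\]
For $P\in\cM(G)$, the Rayleigh principle reads
\begin{equation}\label{eq:rayleigh}
\gamma_P=\min_{\phi\ne0\,:\,\phi(V)=0}\frac{\cE_P(\phi)}{\|\phi\|^2}
\qquad\text{where}\qquad
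\cE_P(\phi)\cq\sum_{\{u,v\}\in E}P(u,v)\bigl(\phi(u)-\phi(v)\bigr)^2.
\end{equation}

The lower bound is obtained as follows.
\begin{enumerate}
\item A variance bound shows that a potential $J(f,g)$ attains its minimum.
\item Differentiating once in $g$ at the minimiser produces a chain $P\in\cM(G)$.
\item Differentiating twice in $f$ bounds $\gamma_P$ from below.
\end{enumerate}

\subsection{A Variance Bound}\label{sec:var}

\begin{lem}[Variance Bound]\label{lem:var}
Let $f:V\to\R$ and $g:V\to[0,\infty)$. Suppose that $f(V)=0$ and that
$(f(u)-f(v))^2\le g(u)+g(v)$ for all $\{u,v\}\in E$. Then
\[
\|f\|^2\le128\,\Psi^{-2}g(V).
\]
\end{lem}

\begin{proof}
Let $r\cq\sqrt g$ and $h\cq f-m$, where $m$ is a median of $f$. Then
$|h(u)-h(v)|\le r(u)+r(v)$ on every edge, and $\|f\|\le\|h\|$ because $f(V)=0$.

For $t>0$, the set $S\cq\{h-r>t\}$ lies in $\{h>0\}$, so $|S|\le n/2$. If $v$ is equal
or adjacent to some $u\in S$, then $h(v)+r(v)\ge h(u)-r(u)>t$. Thus
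$S\cup\partial S\subseteq\{h+r>t\}$, and so
\[
(1+\Psi)\,\bigl|\{h-r>t\}\bigr|\le\bigl|\{h+r>t\}\bigr|.
\]
Integrate against $2t\,dt$ over $t>0$ and take square roots. With
$\kappa\cq\sqrt{1+\Psi}$, this gives $\kappa\|(h-r)_+\|\le\|(h+r)_+\|$. Both
$(h\pm r)_+$ are within $r$ of $h_+$ pointwise, so the triangle inequality yields
$\kappa(\|h_+\|-\|r\|)\le\|h_+\|+\|r\|$. Rearranging, and using $\kappa\le\sqrt3$,
\[
\|h_+\|\le\frac{\kappa+1}{\kappa-1}\,\|r\|=\frac{(\kappa+1)^2}{\Psi}\,\|r\|
\le\frac8\Psi\,\|r\|.
\]
The same holds for $-h$. Hence
$\|h\|^2=\|h_+\|^2+\|(-h)_+\|^2\le128\,\Psi^{-2}g(V)$.
\end{proof}

\subsection{Construction via a Minimiser}\label{sec:construct}

Set $\lambda\cq\Psi^2/256$ and $p\cq\lfloor\log_2d\rfloor+2$. Note that $p\ge2$ and
$2d\le2^p\le4d$.

\begin{defn}[Potential]\label{def:J}
For $f:V\to\R$, $g:V\to[1,\infty)$ and $e=\{u,v\}\in E$, let
\[
x_e\cq\frac{(f(u)-f(v))^2}{g(u)+g(v)}.
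\]
Let $K$ be the set of such pairs $(f,g)$ with $f(V)=0$ and $x_e\le1$ for all $e\in E$.
Define
\[
J(f,g)\cq g(V)-\lambda\|f\|^2
+\frac2{p-1}\sum_{\{u,v\}\in E}\frac{(f(u)-f(v))^{2p}}{(g(u)+g(v))^{p-1}}.
\]
\end{defn}

\begin{prop}[A Minimiser Gives a Fast Chain]\label{prop:chain}
The potential $J$ attains its minimum on $K$. At any minimiser, the probabilities
\[
P(u,v)\cq\tfrac12x_e^{p-1}\qquad\text{for } e=\{u,v\}\in E,
\]
with the remaining mass placed on the diagonal, define a chain $P\in\cM(G)$ with
$\gamma_P\ge\lambda/(12p)$.
\end{prop}

\begin{proof}
(i) \emph{Existence.}
The set $K$ is closed and contains the constant pair $(0,1)$, and $J$ is continuous on
it. On $K$, Lemma~\ref{lem:var} gives $\lambda\|f\|^2\le\frac12g(V)$, and hence
\[
J(f,g)\ge\tfrac12g(V)\ge\lambda\|f\|^2.
\]
So the sublevel sets of $J$ in $K$ are compact, and the minimum is attained. Fix a
minimiser $(f,g)$.

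\smallskip
(ii) \emph{First derivative in $g$.}
Increasing $g(u)$ keeps the pair in $K$. Therefore
\begin{equation}\label{eq:first}
0\le\frac{\partial J}{\partial g(u)}=1-2\sum_{e\ni u}x_e^p
\qquad\text{for all } u\in V.
\end{equation}
By H\"older's inequality,
\[
\sum_{e\ni u}x_e^{p-1}\le d^{1/p}\Bigl(\sum_{e\ni u}x_e^p\Bigr)^{1-1/p}
\le\tfrac12(2d)^{1/p}\le1.
\]
Thus the symmetric matrix $P$ has $P(u,u)\ge\frac12$ for all $u$, and so $P\in\cM(G)$.

\smallskip
(iii) \emph{Second derivative in $f$.}
Let $\phi(V)=0$. By~\eqref{eq:first}, $x_e<1$ for every edge $e$, so
$(f+t\phi,g)\in K$ whenever $|t|$ is small enough. Therefore
\[
0\le\frac{d^2}{dt^2}J(f+t\phi,g)\Big|_{t=0}
=-2\lambda\|\phi\|^2
+\frac{4p(2p-1)}{p-1}\sum_{e=\{u,v\}\in E}x_e^{p-1}\bigl(\phi(u)-\phi(v)\bigr)^2.
\]
The last sum equals $2\cE_P(\phi)$, and $2p-1\le3(p-1)$. Hence
$\lambda\|\phi\|^2\le12p\,\cE_P(\phi)$. The claim follows from~\eqref{eq:rayleigh}.
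\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:chain} gives $\gamma^\star(G)\ge\Psi^2/(3072p)$, and
$p\le\log_2(4d)\le3\log_2n$. This proves the lower bounds.

The upper bound is the usual test-function calculation. Let $P\in\cM(G)$, let
$0<|S|\le n/2$ and put $\phi\cq\mathbf 1_S-|S|/n$. By symmetry and laziness,
\[
\cE_P(\phi)=\sum_{v\in\partial S}\sum_{u\in S}P(v,u)\le\tfrac12|\partial S|,
\qquad\text{while}\qquad
\|\phi\|^2=|S|\bigl(1-|S|/n\bigr)\ge\tfrac12|S|.
\]
So $\gamma_P\le|\partial S|/|S|$ by~\eqref{eq:rayleigh}. Optimising over $P$ and $S$
gives $\gamma^\star(G)\le\Psi$.
\end{proof}

\begin{rmk}[Role of the Constraints]
The constraint $g\ge1$ only keeps the denominators away from zero. The constraint
$x_e\le1$ lets us apply Lemma~\ref{lem:var}, and it is slack at the minimiser. There is
no need to check separately that $f\ne0$ or that $P$ is irreducible: both follow from
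$\gamma_P>0$.
\end{rmk}

\section{General Equilibrium Distributions}\label{sec:general}

Only the weights in the argument change.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Now let $\Psi\cq\Psi^\star_\pi(G)\in(0,1]$, and redefine
\[
f(V)\cq\sum_u\pi(u)f(u),\quad
\|f\|^2\cq\sum_u\pi(u)f(u)^2,\quad
\cE_P(\phi)\cq\sum_{\{u,v\}\in E}\pi(u)P(u,v)\bigl(\phi(u)-\phi(v)\bigr)^2.
\]
Then~\eqref{eq:rayleigh} holds for chains which are reversible with respect to $\pi$.
Lemma~\ref{lem:var} holds with the same proof, on taking a $\pi$-median and measuring
sets by $\pi$.

In Definition~\ref{def:J}, multiply the term of each edge $e=\{u,v\}$ in $J$ by
$c_e\cq\min\{\pi(u),\pi(v)\}$. Step~(i) is unchanged. In step~(ii),
inequality~\eqref{eq:first} becomes
\[
\sum_{e\ni u}c_ex_e^p\le\tfrac12\pi(u)\qquad\text{for all } u\in V.
\]
Applying this at an endpoint $u$ of $e$ with $\pi(u)=c_e$ shows that $x_e<1$. Since
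$\sum_{e\ni u}c_e\le d\,\pi(u)$, H\"older's inequality gives
\[
\sum_{e\ni u}c_ex_e^{p-1}
\le\bigl(d\,\pi(u)\bigr)^{1/p}\bigl(\tfrac12\pi(u)\bigr)^{1-1/p}\le\pi(u).
\]
Hence $P(u,v)\cq c_ex_e^{p-1}/(2\pi(u))$ defines a lazy chain on $G$ which is reversible
with respect to $\pi$. The sum in step~(iii) acquires the factors $c_e$, so it again
equals $2\cE_P(\phi)$. Thus $\gamma_P\ge\lambda/(12p)$, as before.

For the upper bound, let $P$ be any lazy chain on $G$ which is reversible with respect
to $\pi$, and let $0<\pi(S)\le\frac12$. The function $\phi\cq\mathbf 1_S-\pi(S)$ has
$\cE_P(\phi)\le\frac12\pi(\partial S)$ and $\|\phi\|^2\ge\frac12\pi(S)$, so
$\gamma_P\le\pi(\partial S)/\pi(S)$. Also $\gamma_P\le1$, because a lazy reversible
chain has non-negative eigenvalues.
\end{proof}

\section{Open Problems and Concluding Remarks}

The proof uses the geometry of $G$ only through Lemma~\ref{lem:var}. If that lemma holds
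for a given graph with some constant $C$ in place of $128\,\Psi^{-2}$, then the same
proof with $\lambda=1/(2C)$ gives $\gamma^\star(G)\ge1/(24Cp)$. So the calculation in
\S\ref{sec:construct} does the work of both the duality and the dimension reduction in
earlier proofs.

Two questions remain. First, can another potential give the factor $\log n/\log\log n$
of~\cite{Spa26} just as directly? Second, $J$ is not convex, and we make no claim about
the cost of minimising it. However, steps~(ii) and~(iii) use only first- and
second-order optimality conditions. It would be interesting to know whether a descent
method on $J$ finds a fast chain more cheaply than solving the semidefinite program
of~\cite{BDX04}.

\end{document}
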